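# Pattern Formation Beyond a Front Bifurcation: The Threshold for Persistent Patterns

Claude

*Autonomous unpublished manuscript*

*Abstract*

In a bistable activator-inhibitor medium, domains can travel once the Ising front has given way to a pair of Bloch fronts. Hagberg and Meron found numerically that *stable* traveling patterns appear only at a second threshold, $\epsilon_p$, beyond the front bifurcation point $\epsilon_c$. We determine this threshold for the FitzHugh-Nagumo model in the limit of weak coupling, with proofs on both sides. Without inhibitor diffusion, $\epsilon_p/\epsilon_c\to\pi^2-9\approx0.87$. With diffusion, the threshold is an explicit line that ends on the front bifurcation line. On one side of it every wave train and every pulse is unstable, whatever its speed, period or number of domains. On the other side we construct wave trains that are spectrally stable on the whole line, and find the size their domains must exceed. For the symmetric model without inhibitor diffusion, we also prove that the two thresholds differ at every coupling strength in the bistable range.

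## 1. Introduction

A pattern in a bistable medium is an array of fronts, and its fate depends on how neighboring fronts interact. With a single field the fronts attract, and domains eventually disappear [CaP89]. An inhibitor can make fronts repel. It can also make them propagate, through the nonequilibrium Ising-Bloch bifurcation [RiT82, IMN89, CLH90].

Hagberg and Meron [HaM94] connected this bifurcation with pattern formation in the FitzHugh-Nagumo (FHN) model
$$u_t=u-u^3-v+u_{xx},\tag{1.1a}$$
$$v_t=\epsilon(u-a_1v-a_0)+\delta v_{xx}.\tag{1.1b}$$
For $a_0=\delta=0$ they located the bifurcation at $\epsilon_c=a_1^{-2}$. In their simulations, however, traveling waves became stable only below a smaller value, $\epsilon_p$. They proposed, without a derivation, that $\epsilon_p$ marks a balance of attraction and repulsion. Elphick *et al.* [EHM97] later analyzed such a balance for a pair of fronts in the forced complex Ginzburg-Landau equation, and reported similar qualitative behavior in (1.1). To our knowledge, the threshold for (1.1) has not been determined analytically. To do so one must exclude *all* stable waves on one side of it.

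We use the following terms. A *pattern* is a nonconstant wave of constant speed $c$, possibly zero. It is either periodic (a *wave train*) or homoclinic to a uniform state on an outer branch of the cubic nullcline (a *pulse*). It may contain any number of domains. A pattern is *unstable* if it has a positive eigenvalue whose eigenfunction has the same period or, for a pulse, is square integrable. A wave train is *stable* if its spectrum on the whole line lies in ${\rm Re}\,\lambda<0$, except for the origin, and near the origin forms one branch of simple Bloch eigenvalues with nondegenerate quadratic tangency to the imaginary axis.

The natural parameters are
$$\kappa=1/a_1,\qquad E=\epsilon a_1^2,\qquad d=\delta/(\epsilon a_1),$$
with $\kappa<1$. For $\sigma\ge0$ define
$$\Phi(\sigma,d)=3\pi\int_{-\infty}^{\infty}\frac{s^2}{\sinh^2\pi s}\,\frac{ds}{(1+2d\,s^2)^2+2\sigma^2s^2}.\tag{1.2}$$
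This function decreases strictly in $\sigma$, from $E_c(d)=\Phi(0,d)$ to zero. The line $E=E_c(d)$ is the large-$a_1$ form of the front bifurcation line. The threshold line is
$$E_p(d)=\Phi\bigl(\sigma_*(d),d\bigr),\qquad \sigma_*(d)=\frac{1-2d}{\sqrt2},\qquad 0\le d\le\tfrac12 .\tag{1.3}$$

We prove three statements.

**(A)** *Let $\eta>0$ and let $a_1$ be large enough, depending only on $\eta$. If $|a_0|\le1/\eta$, $d\le\frac12-\eta$ and $E\ge E_p(d)+\eta$, then every pattern is unstable.*

**(B)** *Let $a_0=0$, and fix $d\ge0$, $N>0$ and $E>0$ with $E\ne E_c(d)$. Define $\sigma_0$ by $\Phi(\sigma_0,d)=E$ if $E<E_c(d)$, and set $\sigma_0=0$ otherwise. For large $a_1$ there is a wave train with speed $(E\sigma_0+o(1))/a_1$ whose domains all have size $L=N\ln a_1$. Suppose further that $d\le\frac12$ and $E<E_p(d)$, or that $d>\frac12$. Then this train is stable for $N>N_*$ and unstable for $N<N_*$, where*
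$$N_*=\frac1{\sqrt2-1/p_0},\qquad p_0=\frac{\sigma_0}2+\sqrt{\frac{\sigma_0^2}4+d}.\tag{1.4}$$

**(C)** *Let $a_0=\delta=0$ and $a_1>3/2$. If $\epsilon>(1-2\cdot10^{-5})\epsilon_c$, then every pattern is unstable.*

For $a_0=\delta=0$, let $\epsilon_p$ be the supremum of the values of $\epsilon$ that admit a stable wave train. Since $E_p(0)=\pi^2-9$, statements (A) and (B) give
$$\lim_{a_1\to\infty}\epsilon_p/\epsilon_c=\pi^2-9=0.8696\ldots\tag{1.5}$$

In section 2 we derive an exact relation between the speed of a pattern and its profile. In section 3 we show that slow patterns are unstable, and obtain (A) and (C). In section 4 we prove (B) and describe the resulting phase diagram. Section 5 lists what remains open. Two calculations are deferred to appendices.

## 2. Traveling Patterns and Their Speeds

With $w=a_1v+a_0$ and $f(u)=u-u^3$, the model becomes
$$u_t=u_{xx}+f(u)-\kappa(w-a_0),\qquad w_t=\kappa E(u-w+d\,w_{xx}).$$
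By reflection we may take $c\ge0$. Write $c=\kappa E\sigma$, and from now on let $x$ denote the comoving coordinate. A pattern satisfies
$$u''+cu'+f(u)=\kappa(w-a_0),\qquad w-\sigma w'-d\,w''=u.\tag{2.1}$$
Introduce
$$G_\ell=(1+\ell-\sigma\partial-d\,\partial^2)^{-1},\qquad G=G_0=(1-p\partial)^{-1}(1+q\partial)^{-1},$$
where $p\ge q\ge0$, $p-q=\sigma$ and $pq=d$. For $\ell\ge0$, $G_\ell$ is convolution with a nonnegative kernel $g_\ell$ of mass $1/(1+\ell)$, which is a point mass if $\sigma=d=0$. The length $p$ is the decay length of the inhibitor behind a front.

A bounded solution has $w=Gu$, so $|w|\le M:=\sup|u|$. Evaluating (2.1) at an extremum, or at infinity, gives
$$M^3-M\le\kappa(M+|a_0|).\tag{2.2}$$

Norms are those of $L^2$, over one period or over the line. Pulses have exponential tails, because the symbol $f'(u_\infty)-k^2+ick-\kappa\hat G(k)$ has negative real part for real $k$. The derivatives $\phi=u'$ and $\psi=w'=G\phi$ satisfy
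$$\phi''+c\phi'+f'(u)\phi=\kappa G\phi.\tag{2.3}$$
Multiply the first equation of (2.1) by $\phi=\psi-\sigma\psi'-d\,\psi''$ and integrate. This gives $c\|\phi\|^2=\kappa\sigma\|\psi\|^2$. Hence
$$E=\|G\phi\|^2/\|\phi\|^2\le1\qquad\text{whenever }c\ne0.\tag{2.4}$$
This is the counterpart, for patterns, of the bifurcation condition (3.33) of [HaM94]. Note that $|\hat G(k)|^2=[(1+dk^2)^2+\sigma^2k^2]^{-1}$ decreases with $\sigma$.

At $\kappa=0$ the front is $h(x)=\tanh(x/\sqrt2)$. Put $\omega=h'/\|h'\|$. The Fourier transform of $\omega$ is proportional to $k/\sinh(\pi k/\sqrt2)$, and the substitution $k=\sqrt2s$ gives
$$\|G\omega\|^2=\Phi(\sigma,d).\tag{2.5}$$

Linearizing about a pattern and eliminating the inhibitor, we obtain the eigenvalue problem
$$(\lambda+H_\ell)y=0,\qquad H_\ell=-\partial^2-c\partial-f'(u)+\kappa G_\ell,\qquad \ell=\frac{\lambda}{\kappa E}.\tag{2.6}$$

The origin of (1.3) can now be seen. Fronts a distance $L$ apart should attract with strength $e^{-\sqrt2L}$ and repel with strength $\kappa e^{-L/p}$. Repulsion can win only if $p>1/\sqrt2$, that is, if $\sigma>\sigma_*(d)$. The next two sections prove that this is the correct condition.

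## 3. The Instability of Slow Patterns

In a scalar equation, a translation mode that changes sign implies instability. That argument needs a maximum principle, which (1.1) lacks. For stationary problems, positivity can be recovered at weak coupling [FiM86, ReS01], in particular by comparing an iterated Green function with the Green function itself [MiS95]. We apply this idea to (2.6), in a moving frame and at all positive growth rates. We then combine it with a sharp bound on the speed.

### 3.1 A positivity criterion

Fix $\Lambda\ge2$. For real $\lambda\ge0$ set
$$R_\lambda=(\Lambda+\lambda-c\partial-\partial^2)^{-1},\qquad S_\lambda=R_\lambda\bigl(\Lambda+f'(u)-\kappa G_\ell\bigr).$$
Then (2.6) is equivalent to $S_\lambda y=y$. Define
$$\alpha=\frac c2+\sqrt{\frac{c^2}4+\Lambda+\lambda},\qquad \Delta(\lambda)=1+\frac\lambda{\kappa E}-\sigma\alpha-d\,\alpha^2.$$
The kernel $r$ of $R_\lambda$ is a positive two-sided exponential, with $r(x-s)\le e^{\alpha|s|}r(x)$. If $\Delta>0$, then
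$$\int g_\ell(s)e^{\mp\alpha s}ds=(1+\ell\mp\sigma\alpha-d\,\alpha^2)^{-1}\le1/\Delta,$$
and therefore $r*g_\ell\le2r/\Delta$. Suppose that
$$\Delta(\lambda)\ge\Delta_0>0,\qquad \Lambda+f'(u)>2\kappa/\Delta_0\ \text{ everywhere}.\tag{3.1}$$
The kernel of $S_\lambda$ is then at least
$$r(x-x')\,[\Lambda+f'(u(x'))-2\kappa/\Delta_0]>0.\tag{3.2}$$

For a wave train, $S_\lambda$ is compact. For a pulse, it is a compact perturbation of a convolution whose kernel is nonnegative and has mass at most $1+f'(u_\infty)/\Lambda<1$. In both cases the essential spectral radius is below 1, uniformly in $\lambda$.

We use the Krein-Rutman theorem in the following form [Nus81]. If the spectral radius of a positive operator on $L^2$ exceeds its essential spectral radius, then it is an eigenvalue of the operator and of its adjoint, with nonnegative eigenfunctions.

Let $\varrho(\lambda)$ be the spectral radius of $S_\lambda$. Suppose that (3.1) holds at $\lambda_0$, and that $S_{\lambda_0}\zeta>\zeta$ for some nonzero $\zeta\ge0$. Iteration gives $\varrho(\lambda_0)\ge1$. Pairing the strict inequality with the adjoint eigenfunction then gives $\varrho(\lambda_0)>1$.

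If (3.1) holds for all $\lambda\ge\lambda_0$, then $\varrho$ is continuous while it exceeds the bound on the essential radius, since isolated eigenvalues of finite multiplicity vary continuously. Also $\|S_\lambda\|\to0$ as $\lambda\to\infty$. So $\varrho(\lambda)=1$ for some $\lambda>\lambda_0$, and we have shown:

*(I) If (3.1) holds for all $\lambda\ge\lambda_0\ge0$, and $S_{\lambda_0}\zeta>\zeta$ for some nonzero $\zeta\ge0$, then the pattern is unstable.*

Now assume (3.1) only at $\lambda=0$, with $\Delta_0=\Delta(0)$. The translation mode satisfies $S_0\phi=\phi$, and it changes sign because $\int\phi=0$. Thus $S_0|\phi|>|\phi|$ and $\varrho(0)>1$.

If $c\ne0$, then $E\le1$. Moreover, $\Delta(0)>0$ implies $\sigma+2d<1$. Since $\alpha'\le1$ and $(\alpha^2)'\le2$, we get $\Delta'\ge\kappa^{-1}-\sigma-2d>0$, so (I) applies.

If $c=0$, then $H_\ell$ is self-adjoint. The eigenfunction $y$ of $S_0$ belonging to $\varrho(0)$ satisfies
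$$\langle H_0y,y\rangle=(1-\varrho(0))\langle(\Lambda-\partial^2)y,y\rangle<0.$$
The bottom of the spectrum of $\lambda+H_\ell$ is thus negative at $\lambda=0$. It is continuous in $\lambda$ and positive for $\lambda>1$, and any essential spectrum is positive. Again (2.6) has a solution with $\lambda>0$. Summing up:

*(II) If $\Delta(0)>0$ and $\Lambda+f'(u)>2\kappa/\Delta(0)$ everywhere, for some $\Lambda\ge2$, then the pattern is unstable.*

### 3.2 The regime $a_1\gg1$

Suppose that (A) fails. Then there is a sequence of patterns that satisfy its hypotheses, are not unstable, and have $\kappa\to0$. We pass to subsequences freely and omit the index. We may assume $d\to d_\infty<\frac12$. By (2.2),
$$|u|\le1+O(\kappa),\qquad u''+cu'+f(u)=O(\kappa).$$
We shall show that eventually
$$\sigma\le\sigma_1\quad\text{for some fixed }\sigma_1<\sigma_*(d_\infty).\tag{3.3}$$
This is trivial for stationary patterns, so assume $c>0$. Then $E\le1$, and we may assume $E\to E_\infty>E_p(d_\infty)$. By a *local limit* we mean a $C^1_{\rm loc}$ limit of translates of $u$.

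*The speed tends to zero.* Suppose first that $c\to\infty$. From
$$u'(x)=\int_0^\infty e^{-cs}\bigl[-f(u(x-s))+O(\kappa)\bigr]ds$$
we get $u'=O(1/c)$, and then $cu'=-f(u)+o(1)$. A fixed level other than $0,\pm1$ can therefore be crossed in one direction only. A pattern returns to its starting value, so $u$ converges uniformly to one of $0,\pm1$.

Suppose next that $c\to c_\infty\in(0,\infty)$. Local limits solve $U''+c_\infty U'+f(U)=0$. The energy $U'^2/2-(1-U^2)^2/4$ decreases along nonconstant solutions, so every bounded solution other than $\pm1$ tends to 0 as $x\to\infty$. The origin of the phase plane is a sink, and it has arbitrarily small trapping neighborhoods that survive the $O(\kappa)$ forcing. A pulse cannot enter one, and a wave train that enters one lies entirely inside it. So again $u$ converges uniformly to one of $0,\pm1$.

In either case (2.3) gives $\|\phi''+c\phi'+b\phi\|=o(1)\|\phi\|$, with $b=1$ or $b=-2$. But $|b-k^2+ick|$ is bounded away from zero when $c$ is. This forces $\phi=0$, which is excluded. Hence $c\to0$.

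*The pattern consists of well separated fronts.* Local limits are now bounded solutions of $U''+f(U)=0$. Suppose one of them is zero, or is periodic and nonconstant. Then $\partial^2+f'(U)$ has a positive principal Dirichlet eigenvalue on a long interval, since its null solution $\sin x$ or $U'$ has more than one zero. Consequently $\partial^2+c\partial+f'(u)$ has a principal Dirichlet eigenvalue at least $2\lambda_0$ on some interval, with $\lambda_0>0$ fixed.

Extend the positive eigenfunction by zero and, for a wave train, sum its translates by the period. The result $\zeta\ge0$ satisfies $\zeta''+c\zeta'+f'(u)\zeta\ge2\lambda_0\zeta$ in the sense of distributions. With $\Lambda=3$ this yields
$$\zeta\le R_{\lambda_0}(\Lambda+f'(u)-\lambda_0)\zeta.$$
For $\lambda\ge\lambda_0$ we have $\alpha^2=O(\lambda)$ and, eventually, $c\alpha\le\lambda/2$. Hence
$$\Delta(\lambda)=1+(\lambda-c\alpha)/(\kappa E)-d\,\alpha^2\ge1.$$
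So (3.1) holds with $\Delta_0=1$. Once $2\kappa<\lambda_0$, (3.2) gives $S_{\lambda_0}\zeta>\zeta$. By (I) the pattern is unstable, contrary to assumption.

The only local limits are therefore $\pm1$ and translates of $\pm h$. It follows that $u$ converges to $\pm h$ around each of its zeros, uniformly over the zeros, and that the gaps between zeros tend to infinity. For any large fixed $R$, we also have eventually $f'(u)\le-1$ at distances greater than $R$ from the zeros.

*The speed cannot exceed that of a single front.* Let $\vartheta$ vanish within distance $R$ of the zeros, equal 1 beyond distance $2R$, and be linear in between. Multiplying (2.3) by $\vartheta^2\phi$ and integrating gives
$$\|\vartheta\phi\|^2\le(R^{-2}+c/R+\kappa)\|\phi\|^2.\tag{3.4}$$
In particular, the number $J$ of zeros (per period, for a train) is positive. The function $(1-\vartheta)\phi$ is a sum of $J$ bumps, each converging to a truncation of $\pm h'$.

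Choose $\sigma_1\in(0,\sigma_*(d_\infty))$ with $\Phi(\sigma_1,d_\infty)<E_\infty$, and let $\tilde G$ be $G$ with $\sigma$ replaced by $\sigma_1$. Its kernel decays exponentially, uniformly along the sequence. The cross terms between different bumps thus contribute $o(J)$ to $\|\tilde G(1-\vartheta)\phi\|^2$. Taking the limit along the sequence and then letting $R\to\infty$, we find from (3.4) and (2.5) that
$$\|\tilde G\phi\|^2/\|\phi\|^2\to\Phi(\sigma_1,d_\infty)<E_\infty.$$
If $\sigma\ge\sigma_1$, the left side is at least $E$, by (2.4) and the monotonicity of $|\hat G|$. This proves (3.3).

Finally, $1-\sqrt2\sigma_1-2d_\infty>0$, so we can fix $\Lambda>2$ with $1-\sigma_1\sqrt\Lambda-d_\infty\Lambda>0$. Then $\Delta(0)$ is bounded below by a positive constant, while $\Lambda+f'(u)\ge\Lambda-2-O(\kappa)$. By (II) the patterns are unstable. This contradiction proves (A).

### 3.3 The case $a_0=\delta=0$ at arbitrary coupling

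Let $a_1>3/2$. This is exactly the range in which the nonzero uniform states lie on the outer branches. By (2.2), $M^2<5/3$, so $|f'|\le4$ on $[-M,M]$.

Suppose $\sigma\le1/5$. Then $c\le2/15$, and the choice $\Lambda=9$ gives $\alpha(0)<3.14$ and $\Delta(0)>0.37$. Since $\Lambda+f'(u)\ge5>2\kappa/\Delta(0)$, the pattern is unstable by (II).

Suppose $\sigma>1/5$. Here $w-u=\sigma\psi$ and $\phi=\psi-\sigma\psi'$, so (2.4) gives
$$\|\psi\|^2=E\|\phi\|^2,\qquad \sigma\|\psi'\|=\sqrt{1-E}\,\|\phi\|.$$
Multiplying (2.3) by $\phi$, and using $f'\le1$ and $\langle\psi,\phi\rangle\ge0$, we get $\|\phi'\|\le\|\phi\|$. Put $f_\kappa(w)=f(w)-\kappa w$. By (2.1), $f_\kappa(w)=f(w)-f(u)-\phi'-c\phi$, and therefore
$$\|f_\kappa(w)\|\le(4\sigma+1+\sigma)\|\phi\|\le10\sigma\|\phi\|.$$
In Appendix A we prove
$$\|w'\|^2\le21\,\|w''\|\,\|f_\kappa(w)\|.\tag{3.5}$$
Together these give $E\le210\sqrt{1-E}$, which is false when $1-E<2\cdot10^{-5}$. This proves (C). We have made no attempt to optimize the constant.

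## 4. Stable Domain Patterns

Stability of FHN wave trains has been proved in the singular regime $\epsilon\to0$, at fixed values of the other parameters [Esz99, Li25, ACR26]. The same regime is treated in work on multiple fronts [Den91, San98]. Sandstede and Scheel [SaS01] relate the spectrum of a long wave train to the tails of a limiting pulse. Chen and Séré [ChS18] construct stable stationary arrays of fronts with oscillating tails, for $E>1$. These results do not locate $\epsilon_p$, where the two fields vary on comparable lengths.

The forces we need are much smaller than the errors of an expansion in $\kappa$. We recover them by continuing the spectrum to complex Bloch wavenumbers, a device from band theory [Koh59]. It rests on an elementary fact. If a function of $\xi$ is analytic, has period $2\pi/L$, and is bounded by $K$ for $|{\rm Im}\,\xi|\le\nu$, then its $j$th Fourier coefficient is at most $Ke^{-|j|\nu L}$. Hence
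$$\text{its variation over }|{\rm Im}\,\xi|\le1/L\ \text{ is }\ O(Ke^{-\nu L}).\tag{4.1}$$

Throughout this section $a_0=0$, $L=N\ln(1/\kappa)$ and $\kappa\to0$.

### 4.1 The variational case

Let $U$ be the odd solution of $U''+f(U)=0$ with $U(x+L)=-U(x)$ and $U>0$ on $(0,L)$. On the cell $[-L/2,L/2]$, $U-h\to0$ uniformly. On $L$-periodic functions consider
$$A_\xi=-(\partial+i\xi)^2-f'(U).$$
A shift of $\xi$ by $2\pi/L$ is a unitary conjugation. Eigenvalues and traces are therefore periodic in $\xi$, and we may take $|{\rm Re}\,\xi|\le\pi/L$.

Fix $0<\nu_1<\sqrt2$, put $\rho=(2-\nu_1^2)/4$, and let $|{\rm Im}\,\xi|\le\nu_1$. With $Y=e^{\beta|x|}y$, the real part of $\langle(A_\xi-z)y,e^{2\beta|x|}y\rangle$ gives
$$\|(\partial+i\,{\rm Re}\,\xi)Y\|^2+[2-(\nu_1+\beta)^2-{\rm Re}\,z]\,\|Y\|^2\le3\int(1-U^2)|Y|^2+\|e^{\beta|x|}(A_\xi-z)y\|\,\|Y\|.\tag{4.2}$$
The bracket is positive for ${\rm Re}\,z\le\rho$ and small $\beta\ge0$. Also $1-U^2={\rm sech}^2(x/\sqrt2)+o(1)$ uniformly.

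Take any sequence with $L\to\infty$, $\xi\to i\tau$, $\|y\|=1$ and $(A_\xi-z)y\to0$, where $z$ lies in $\{|z|\le\rho\}\cup[-1,0]$ and tends to $z_\infty$. By (4.2) with $\beta=0$, a subsequence has a nonzero local limit $y_\infty\in H^1(\mathbb R)$. The function $\Psi=e^{-\tau x}y_\infty$ solves $-\Psi''-f'(h)\Psi=z_\infty\Psi$. It grows at most like $e^{\nu_1|x|}$, and $\nu_1<{\rm Re}\sqrt{2-z_\infty}$, so it decays.

The only eigenvalues of $-\partial^2-f'(h)$ are 0 and $3/2$. Hence $z_\infty=0$, and $y_\infty$ is a multiple of $e^{\tau x}\omega$. For exact eigenfunctions, (4.2) with a small $\beta>0$ bounds $\|Y\|$, so the convergence holds in $L^1\cap L^2$.

At $\xi=\pi/L$ the operator is self-adjoint and has the null vector $e^{-i\xi x}U'$. Two orthonormal eigenfunctions cannot both converge to multiples of $\omega$, so the total multiplicity in $|z|\le\rho$ is one. By continuity this is true in the whole strip. Using $A_\xi^*=A_{\bar\xi}$, we obtain for large $L$, uniformly in the strip:

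(*i*) The resolvent of $A_\xi$ is bounded from $L^2$ to $H^1$ on $|z|=\rho$. Inside this circle there is one simple eigenvalue $m_0(\xi)=o(1)$, with $m_0(\pi/L)=0$. For real $\xi$, the rest of the spectrum lies above $\rho$.

(*ii*) The spectral projection is $P_\xi=\langle\,\cdot\,,y_\xi^*\rangle y_\xi$. With $\tau={\rm Im}\,\xi$, both $y_\xi-e^{\tau x}\omega$ and $y_\xi^*-e^{-\tau x}\omega$ tend to zero in $L^1\cap L^2$.

One value of $m_0$ is classical. In terms of Jacobi functions with parameter $\mu$,
$$U=\sqrt{\tfrac{2\mu}{1+\mu}}\ {\rm sn}\Bigl(\tfrac{x}{\sqrt{1+\mu}}\Bigr),\qquad 1-\mu\sim16e^{-L/\sqrt2}.$$
The Lamé operator $A_0$ has the positive eigenfunction $1-(1+\mu-\sqrt{1-\mu+\mu^2})\,{\rm sn}^2$, and so
$$m_0(0)=1-\frac{2\sqrt{1-\mu+\mu^2}}{1+\mu}\sim-96\,e^{-\sqrt2L}.\tag{4.3}$$

### 4.2 Periodic arrays of fronts

We look for $u=U+\kappa u_1$, with $u_1(x+L)=-u_1(x)$ and $u_1\perp U'$. Equations (2.1) become
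$$(-\partial^2-f'(U))u_1=E\sigma u'-Gu-\kappa(3Uu_1^2+\kappa u_1^3).\tag{4.4}$$
By (*i*), the operator on the left has a uniformly bounded inverse from $L^2$ to $H^2$ on the complement of $U'$. Since $\|GU\|\le\sqrt L$ and $\kappa L\to0$, the projection of (4.4) onto that complement is a contraction on an $H^2$ ball of radius $O(\sqrt L)$.

If $\sigma_0=0$, take $\sigma=0$ and $u_1$ odd. The remaining component of (4.4) then vanishes by parity.

If $\sigma_0>0$, the solution depends continuously on $\sigma$ near $\sigma_0$. As in section 2, $\langle GU,U'\rangle=\sigma\|GU'\|^2$. The remaining component of (4.4) therefore reads
$$\sigma\bigl(E\|U'\|^2-\|GU'\|^2\bigr)+O(\kappa L)=0.$$
By (*ii*) and (2.5), this is $E-\Phi(\sigma,d)+o(1)=0$. Since $\Phi$ is strictly decreasing, the intermediate value theorem gives a root $\sigma=\sigma_0+o(1)$. This proves the existence statement in (B).

### 4.3 Attraction vs. repulsion

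Let $p_0,q_0$ be the limits of $p,q$. The further hypothesis in (B) says exactly that $p_0>1/\sqrt2$. Choose
$$0<\nu<1/p_0<\nu_2<\nu_1<\sqrt2,\qquad N(1/p_0-\nu)<1,\tag{4.5}$$
with $q_0\nu_2<1$ if $\sigma_0>0$.

The Bloch form of $H_\ell$ is $A_\xi+\kappa(B+G_\ell)$, where $\partial$ is replaced by $\partial+i\xi$ and
$$B=-E\sigma(\partial+i\xi)+\kappa^{-1}\bigl(f'(U)-f'(u)\bigr).$$
The norm of $B$ from $H^1$ to $L^2$ is $O(\sqrt L)$. The operator $G_\ell$ has the Fourier multipliers
$$(1+\ell-i\sigma k+dk^2)^{-1},\qquad k\in\xi+2\pi\mathbb Z/L.$$
It is uniformly bounded in each of the regions
$$|{\rm Im}\,\xi|\le1/L,\quad{\rm Re}\,\ell\ge-\tfrac12;\tag{4.6a}$$
$$|{\rm Im}\,\xi|\le\nu,\quad\ell=0.\tag{4.6b}$$
By (*i*) and analytic perturbation theory [Kat66], in these regions $H_\ell$ has a single eigenvalue in $|z|\le\rho$. It is simple and analytic, and equals
$$m(\xi,\ell)=m_0(\xi)+\kappa\,{\rm tr}(P_\xi B)+\kappa\,n(\xi,\ell)+O(\kappa^2L),\qquad n={\rm tr}(P_\xi G_\ell).\tag{4.7}$$
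The translation mode $u'$ gives $m(\pi/L,0)=0$ exactly.

Set $\ell=0$ and apply (4.1) to the terms of (4.7). The trace ${\rm tr}(P_\xi B)$ is analytic in the wide strip $|{\rm Im}\,\xi|\le\nu_1$, so it varies by $O(\sqrt Le^{-\nu_1L})$. The remainder varies by $O(\kappa^2Le^{-\nu L})$. By (4.5), both contribute $o(\kappa e^{-L/p})$ to the variation of $m$.

The function $n(\xi,0)$ is meromorphic in the wide strip and is uniformly bounded on the lines ${\rm Im}\,\xi=\pm\nu_2$. In the lower half of a period cell its only pole is $\xi=-i/p$. It comes from the multiplier $[(1-ip\xi)(1+iq\xi)]^{-1}$ of the constant Fourier mode. By (*ii*), and since $\omega$ is even, the residue is
$$\frac{i}{(p+q)L}\int y_\xi\int\overline{y_\xi^*}=\frac{i(C+o(1))}{L},\qquad C=\frac1{p_0+q_0}\Bigl(\int e^{x/p_0}\omega\,dx\Bigr)^2>0.$$
In the Fourier coefficients
$$n_j=\frac L{2\pi}\int_{-\pi/L}^{\pi/L}n(\xi,0)e^{-ij\xi L}d\xi,\qquad j\ge1,$$
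move the contour down to ${\rm Im}\,\xi=-\nu_2$. This gives
$$n_j=(C+o(1))e^{-jL/p}+O(e^{-j\nu_2L}).$$
If $\sigma_0>0$, there is no pole with $0\le{\rm Im}\,\xi\le\nu_2$, and so $n_{-j}=O(e^{-j\nu_2L})$. Subtracting the value at $\xi=\pi/L$, we obtain
$$m(\xi,0)=m_0(\xi)+\kappa Ce^{-L/p}\bigl[1+e^{i\xi L}+o(1)\bigr],\qquad |{\rm Im}\,\xi|\le1/L.\tag{4.8}$$
If $\sigma_0=0$, reflection symmetry gives $n_{-j}=n_j$, and the bracket is $2+2\cos\xi L+o(1)$.

The first term of (4.8) is the attraction and the second is the repulsion. If $N<N_*$, then (4.3) and (4.8) give $m(0,0)<0$. The real continuous function $\lambda+m(0,\lambda/\kappa E)$ is then negative at $\lambda=0$ and positive at $\lambda=\rho$. It has a positive root, so the train is unstable.

If $N>N_*$, choose $\nu_1$ so that also $N(\nu_1-1/p_0)>1$. Then (4.1) gives
$$m_0(\xi)=O(e^{-\nu_1L})=o(\kappa e^{-L/p}),\qquad |{\rm Im}\,\xi|\le1/L.\tag{4.9}$$
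We treat this case next.

### 4.4 The full spectrum

The spectrum on the line is the union of the Bloch spectra over real $\xi$. For ${\rm Re}\,\lambda\ge0$ and $|\lambda|\ge\rho$, property (*i*) and self-adjointness bound $(A_\xi+\lambda)^{-1}$ uniformly from $L^2$ to $H^1$. The perturbation is $O(\kappa\sqrt L)$, so such $\lambda$ are not in the spectrum. Every other eigenvalue with ${\rm Re}\,\lambda\ge0$ solves
$$F(\xi,\ell):=E\ell+\kappa^{-1}m(\xi,\ell)=0.$$

In the region (4.6a), property (*ii*) turns $n(\xi,\ell)$, up to $o(1)$, into a Riemann sum for the Fourier integral of $n_\infty(\ell)=\langle G_\ell\omega,\omega\rangle$. Here $G_\ell$ acts on the line, with $\sigma=\sigma_0$. By (4.7), (4.9) and $m(\pi/L,0)=0$, we get uniformly in that region
$$F(\xi,\ell)=F_\infty(\ell)+o(1),\qquad F_\infty(\ell)=E\ell+n_\infty(\ell)-n_\infty(0).$$
Now
$$n_\infty(\ell)=\int_0^\infty e^{-(1+\ell)t}\bigl\langle e^{t(\sigma_0\partial+d\partial^2)}\omega,\omega\bigr\rangle\,dt,$$
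and the inner product is positive because $\omega>0$. For ${\rm Re}\,\ell\ge0$ we have $|e^{-\ell t}-1|\le|\ell|t$, and hence
$$|F_\infty(\ell)|\ge\Gamma|\ell|,\qquad \Gamma=F_\infty'(0)=E-\langle G^2\omega,\omega\rangle.\tag{4.10}$$

The constant $\Gamma$ is positive. If $\sigma_0=0$, it equals $E-E_c(d)$. If $\sigma_0>0$, then $G\omega$ and $G^*\omega$ are distinct and both have norm $\sqrt E$, so $\langle G\omega,G^*\omega\rangle<E$.

By (4.10), every root of $F$ with ${\rm Re}\,\ell\ge0$ is $o(1)$. By Rouché's theorem there is exactly one root near $\ell=0$. It is simple, and analytic in $\xi$. Elimination of the inhibitor is an analytic equivalence there, so the corresponding Bloch eigenvalue is simple too. It satisfies
$$\lambda=-(E/\Gamma+o(1))\,m(\xi,0).$$
Put $\theta=\xi L-\pi$. Then (4.8) and (4.9) give
$$\lambda=-\gamma\bigl[1-e^{i\theta}+e_1(\theta)\bigr],\qquad \gamma=\kappa ECe^{-L/p}/\Gamma>0,$$
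where $e_1$ is analytic and tends to zero uniformly for $|{\rm Im}\,\theta|\le1$.

Translation invariance gives $e_1(0)=0$. Since the equations are real, ${\rm Re}\,e_1$ is even on the real axis. Cauchy's estimate for $e_1''$ then shows that ${\rm Re}\,e_1=o(1)\,\theta^2$. Therefore
$${\rm Re}\,\lambda=-\gamma\,(1+o(1))(1-\cos\theta),\qquad -\pi\le\theta\le\pi.\tag{4.11}$$
For $\sigma_0=0$ the same argument gives (4.11) with $2\gamma$ in place of $\gamma$. The train is stable, and (B) is proved.

### 4.5 The threshold line in the $\epsilon$–$\delta$ plane

To leading order in $1/a_1$, the threshold is the arc
$$\epsilon=E_p(d)/a_1^2,\qquad\delta=d\,E_p(d)/a_1,\qquad0\le d\le\tfrac12.$$
We evaluate $E_p$ in Appendix B. The arc starts on the axis $\delta=0$ at $E=\pi^2-9$. It ends on the front bifurcation line at
$$E_p(\tfrac12)=E_c(\tfrac12)=6\zeta(3)-\tfrac12\pi^2-\tfrac32=0.7775\ldots$$
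From that point the boundary of the region without stable patterns continues along the ray $\delta=a_1\epsilon/2$, above which stable stationary trains exist.

Between the arc and the bifurcation line, traveling trains exist by (B), and all of them are unstable by (A). The window seen numerically in [HaM94] thus closes at a definite inhibitor diffusivity. As the arc is approached from the stable side, $p_0$ decreases to $1/\sqrt2$, and the coefficient $N_*$ of the critical domain size diverges.

## 5. Conclusion

The front bifurcation lets domains travel. At weak coupling they form stable patterns only when they travel fast enough for the inhibitor tail to be longer than the activator tail. This confirms the mechanism proposed in [HaM94] and gives the value of the threshold.

The results have limits. The value (1.5) is asymptotic in $a_1$. At a fixed value such as $a_1=2$ we have proved only that a gap exists. For $a_0\ne0$, statement (A) bounds the threshold without locating it. Stability is meant in the spectral sense, and breathing or aperiodic patterns are not covered. It would be interesting to know whether, in the region of statement (A), almost every solution on a ring relaxes to a uniform state.

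## Appendix A: An interpolation inequality

We prove (3.5). Consider a maximal interval on which $w'\ne0$, and let $I$ be its image under $w$. Regard $P=|w'|$ as a function of $w\in I$. On this interval
$$\int w'^2dx=\int_IP,\qquad\int w''^2dx=\int_IPP_w^2,\qquad\int f_\kappa(w)^2dx=\int_If_\kappa^2/P.$$
The function $Z=P^{3/2}$ vanishes at the ends of $I$, so $(\int Z)^2\le\frac1{12}|I|^3\int Z_w^2$. Hölder's inequality then gives
$$\Bigl(\int P\Bigr)^3\le|I|\Bigl(\int Z\Bigr)^2\le\frac3{16}|I|^4\int PP_w^2.$$
Combining this with $(\int|f_\kappa|)^2\le\int P\int f_\kappa^2/P$, we find
$$\int P\int|f_\kappa|\le\frac{\sqrt3}4|I|^2\Bigl(\int PP_w^2\Bigr)^{1/2}\Bigl(\int f_\kappa^2/P\Bigr)^{1/2}.$$

Let $D(w)$ be the distance from $w$ to the three zeros of $f_\kappa(w)=w(1-\kappa-w^2)$. Then $|f_\kappa|\ge\frac34(1-\kappa)D\ge D/4$. The set $\{D<t\}$ has measure at most $6t$, so $\int_ID\ge|I|^2/12$. Thus $\int_I|f_\kappa|\ge|I|^2/48$, and (3.5) holds on each interval with the constant $12\sqrt3<21$. Summing over the intervals with the Cauchy-Schwarz inequality completes the proof.

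## Appendix B: Evaluation of the threshold

Define
$$T(z)=3\pi\int_{-\infty}^\infty\frac{s^2}{\sinh^2\pi s}\,\frac{ds}{1+s^2/z^2}.$$
Integrate by parts, using $\sinh^{-2}\pi s=-\frac2\pi\frac{d}{ds}(e^{2\pi s}-1)^{-1}$. This gives
$$T(z)=24z^4\int_0^\infty\frac{s\,ds}{(s^2+z^2)^2(e^{2\pi s}-1)}=6z^3\sum_{j\ge0}\frac1{(z+j)^2}-6z^2-3z,$$
where the last step is Binet's formula for the trigamma function. In particular, $T(1)=\pi^2-9$.

At $\sigma=\sigma_*(d)$, the denominator $(1+2d\,s^2)^2+2\sigma^2s^2$ in (1.2) factors as $(1+s^2)(1+4d^2s^2)$. Partial fractions yield
$$E_p(d)=\frac{\pi^2-9-4d^2\,T(1/2d)}{1-4d^2}.$$
Since $0<T<1$, we get $E_p(0)=\pi^2-9$. The limit $d\to\frac12$ is $T(1)-\frac12T'(1)$, and $T'(1)=3\pi^2-12\zeta(3)-15$. This gives the endpoint quoted in section 4.5.
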